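\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathscr H}
\newcommand{\CC}{\mathscr C}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textbf{Bifurcation of superlinearly many critical periods\\ from isochrones with homogeneous nonlinearities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
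Let $\CC_n$ be the family of centers with homogeneous nonlinearities of degree $n$. Grau and Villadelprat showed that at most two critical periods bifurcate from the period annulus of a nonlinear isochrone perturbed inside $\CC_3$, and they asked whether $n-1$ is a bound in every degree. We prove that no linear bound exists: for all large $n$ there is a nonlinear isochrone in $\CC_n$ from which at least $c\,n\,\alpha(n)$ critical periods bifurcate, $\alpha$ being the inverse Ackermann function. We also show that the bound $n-1$ fails already for $n=4$. In the positive direction, we prove that the exact number is $\lceil n/2\rceil$ for a class of rigid isochrones of arbitrary degree, and that it is one for the quadratic isochrone that those authors left open. Hence four is the least degree for which their question has a negative answer.
\end{abstract}

\section{Introduction and statement of the results}

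This paper deals with the period function of the systems
\begin{equation}\label{Hn}
\left\{\begin{array}{l}\dot x=-y+P_n(x,y),\\[2pt] \dot y=x+Q_n(x,y),\end{array}\right.
\end{equation}
with $P_n$ and $Q_n$ real homogeneous polynomials of degree $n\ge2$. Following \cite{GV}, we write $\HH_n$ for this family, $\CC_n$ for its members having a center at the origin and $\mathcal I_n$ for the nonlinear isochronous ones. The periodic orbits around the center fill its \emph{period annulus} $\PP$, and the isolated critical points of the function that gives their periods are the \emph{critical periods}. When an isochrone is perturbed inside $\CC_n$ this function ceases to be constant, and critical periods may bifurcate from $\PP$. Let $Z(n)$ be the supremum of their number over all $X_0\in\mathcal I_n$ and all unfoldings of $X_0$ inside $\CC_n$ (see Definition~\ref{bif}).

The nonlinear isochrones of degrees two and three were classified by Loud \cite{Loud} and Pleshkan \cite{Ple}. The main theorem of Grau and Villadelprat \cite{GV} gives the sharp bound two for each of Pleshkan's four systems, so that $Z(3)=2$. They also obtain the sharp bound one for three of Loud's four systems, and they ask whether
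\begin{equation}\label{question}
Z(n)\le n-1\quad\text{for every }n.
\end{equation}
This is the bound suggested by counting the essential parameters of the reversible centers in $\HH_n$. Our first result shows that even its order of growth is wrong. In the statement, a center is \emph{rigid} if its angular speed is identically one, and $\alpha$ is the inverse Ackermann function, which tends to infinity very slowly.

\begin{bigtheo}\label{A}
There is a constant $c>0$ with the following property. For every $n$ large enough there exist a rigid isochrone in $\mathcal I_n$ and an unfolding of it inside $\CC_n$ for which at least $c\,n\,\alpha(n)$ critical periods bifurcate from $\PP$. In particular $Z(n)/n\to\infty$.
\end{bigtheo}

Since $\HH_n$ has dimension $2n+2$, the number of critical periods is not bounded by any multiple of the number of coefficients. By way of comparison, De Maesschalck and Torregrosa \cite{DT} obtain $n^2-2$ critical periods for centers of odd degree $n$, but in the family of all polynomial systems, whose dimension is of order $n^2$. We know of no earlier superlinear lower bound in $\CC_n$.

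Theorem~\ref{A} says nothing about small degrees. A different mechanism shows that \eqref{question} fails in the first degree not treated in \cite{GV}.

\begin{bigtheo}\label{B}
There is an unfolding inside $\CC_4$ of the rigid isochrone
\begin{equation}\label{quartic}
\left\{\begin{array}{l}\dot x=-y-x(3x^2y-y^3),\\[2pt] \dot y=x-y(3x^2y-y^3),\end{array}\right.
\end{equation}
for which at least four critical periods bifurcate from $\PP$.
\end{bigtheo}

Next we give a class for which the theorem in \cite{GV} does extend, with a sharp bound, to all degrees. In polar coordinates a rigid system in $\HH_n$ reads $\dot r=f(\theta)r^n$, $\dot\theta=1$.

\begin{bigtheo}\label{C}
Consider a rigid isochrone in $\mathcal I_n$ such that $f$ is odd. Assume that $f$ does not change sign on $(0,\pi)$ if $n$ is even, and on $(0,\pi/2)$ if $n$ is odd. If we perturb it inside $\CC_n$, then at most $\lceil n/2\rceil$ critical periods bifurcate from $\PP$. Each of the numbers $0,1,\ldots,\lceil n/2\rceil$ is attained by some unfolding.
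\end{bigtheo}

This applies for instance to $\dot x=-y+x^{n-1}y$, $\dot y=x+x^{n-2}y^2$, which for $n=3$ and $n=2$ are the systems $(S_2^{\ast})$ and $(S_2)$ of \cite{GV}. The perturbation is arbitrary inside $\CC_n$, although this set has not been classified for general $n$.

Some earlier work is close to Theorems~\ref{B} and~\ref{C}. The rigid quadratic isochrone is treated by Gasull and Zhao \cite{GZ}. Chen, Romanovski and Zhang \cite{CRZ} give bifurcation functions for reversible perturbations of reversible rigid isochrones and apply them in degrees two and three. Perturbations of particular quartic and cubic rigid isochrones are studied in \cite{PF,PLF}. The papers \cite{CJ,RT,Vil,HBHR} bound the number of critical periods that bifurcate from the center itself in several families with homogeneous nonlinearities.

Finally we consider the quadratic isochrone which is missing in \cite{GV}, namely
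\[
(S_1)\qquad \dot x=-y+xy,\qquad \dot y=x-\tfrac12x^2+\tfrac12y^2 .
\]

\begin{bigtheo}\label{D}
If we perturb $(S_1)$ inside $\CC_2$, then at most one critical period bifurcates from $\PP$, and both numbers $0$ and $1$ are attained.
\end{bigtheo}

The first order analysis of Gasull and Yu \cite{GY} is degenerate for $(S_1)$. The bound one is known at the center \cite{CJ} and, for reversible perturbations, at the outer boundary of $\PP$ \cite{MV}. Together with \cite{GV}, Theorems~\ref{B} and~\ref{D} give
\[
Z(2)=1,\qquad Z(3)=2,\qquad Z(4)\ge4 .
\]

Section~\ref{s2} collects the definitions and the basic formulas. Theorem~\ref{A} is proved in Section~\ref{s3} by encoding an arrangement of segments in the first order term of the period function. It relies on a theorem of Wiernik and Sharir \cite{WS} on envelopes of segments. Theorem~\ref{B} is proved in Section~\ref{s4} by a second order computation, and Section~\ref{s5} contains the two upper bounds.

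\section{Definitions and notation}\label{s2}

Let $\{X_\eps\}\subset\CC_n$ be an analytic unfolding of $X_0\in\mathcal I_n$. We take an analytic transversal section to the orbits in $\PP$, parameterized by $h$ in an open interval $\mathcal J$, and we call $T(h;\eps)$ the period of the orbit of $X_\eps$ through the point $h$. The return map is analytic and it is the identity near the origin. So $T$ is defined and analytic on any compact subinterval of $\mathcal J$ for $\eps$ small.

\begin{defi}\label{bif}
As in \cite{GV}, we say that $k$ \emph{critical periods bifurcate from} $\PP$ if there are continuous functions $h_1(\eps),\ldots,h_k(\eps)$, defined near $\eps=0$ and with values in $\mathcal J$, which for $\eps\ne0$ are distinct isolated zeros of $T'(\,\cdot\,;\eps)$.
\end{defi}

If $T'=\eps^\ell T_\ell'+O(\eps^{\ell+1})$, then each simple zero of $T_\ell'$ provides such a function by the Implicit Function Theorem.

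\begin{obs}\label{sard}
Let $A$ and $B>0$ be analytic on $\mathcal J$, and suppose that $A$ changes sign at least $k$ times. Then $A-\lambda B$ has at least $k$ simple zeros whenever $\lambda$ is a small enough regular value of $A/B$. Such values exist by Sard's Theorem.
\end{obs}

Let $\TT_m$ be the real span of $\cos j\theta$ and $\sin j\theta$ with $0\le j\le m$ and $j\equiv m\pmod 2$. Setting $z=x+iy=re^{i\theta}$, system \eqref{Hn} is $\dot z=iz+\sum_{j=0}^nc_jz^{n-j}\bar z^j$, that is,
\[
\dot r=f(\theta)r^n,\qquad\dot\theta=1+g(\theta)r^{n-1},\qquad f+ig=\sum_{j=0}^nc_je^{i(n-1-2j)\theta}.
\]
Consequently every pair of the form
\begin{equation}\label{pairs}
f\in B\sin(n+1)\theta+\TT_{n-1},\qquad g\in B\cos(n+1)\theta+\TT_{n-1},\qquad B\in\R,
\end{equation}
comes from a system in $\HH_n$. If $f$ is odd and $g$ is even, then the system is reversible and belongs to $\CC_n$. In the variable $u=r^{1-n}$, and with $F:=(1-n)f$, we have
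\begin{equation}\label{abel}
\frac{du}{d\theta}=\frac{Fu}{u+g},\qquad \frac{dt}{d\theta}=\frac{u}{u+g}.
\end{equation}
A rigid center $X_0$ corresponds to $g=0$ and $F=W'$, with $W$ a trigonometric polynomial. Its periodic orbits are $u=h+W(\theta)$ with $h\in\mathcal J=(-\min W,+\infty)$. For $X_0$ and for the nearby systems we use the section $\theta=0$, $u=h+W(0)$, and we define
\[
J_q(h):=\int_0^{2\pi}\frac{q(\theta)\,d\theta}{(h+W(\theta))^2}.
\]

\begin{lem}\label{first}
Let $X\in\CC_n$ be close to the rigid center $X_0$. Then its period function satisfies $T'=J_g+O(\|g\|\,\|X-X_0\|)$, uniformly on a complex neighbourhood of any compact subinterval of $\mathcal J$.
\end{lem}

\begin{proof}
By \eqref{abel}, $T=2\pi-\int_0^{2\pi}\frac{g\,d\theta}{u+g}$. Here $u=h+W+O(\|X-X_0\|)$ is holomorphic in $h$ on a fixed neighbourhood of the subinterval. The claim follows from Cauchy's estimates.
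\end{proof}

Lastly, set $A_1(m)=2m$ and let $A_{k+1}(m)$ be the $m$th iterate of $A_k$ evaluated at $1$. Then $\alpha(n):=\min\{k:A_k(k)\ge n\}$. This function is nondecreasing and unbounded, and it satisfies $\alpha(n)\le n$ and $\alpha(2^n)\le\alpha(n)+1$.

\section{Proof of Theorem \ref{A}}\label{s3}

We look for $W$ and $q$ such that $J_q$ changes sign many times. Their coefficients will be built from powers of a small parameter $\delta$, as in Viro's patchworking \cite{Viro}, so that the sign of $J_q$ can be read from an envelope of piecewise affine functions. In this section $A\asymp B$ means that $A/B$ stays between two positive constants as $\delta\to0^+$.

\begin{defi}
A \emph{$K$-profile} is a continuous piecewise affine function $\Phi$ on $[0,+\infty)$ with $\Phi(0)=0$ whose consecutive slopes are
\[
\frac{a_\nu}{2b_\nu+1-a_\nu},\qquad \nu=1,\ldots,p,
\]
where $K\ge a_1\ge\cdots\ge a_p\ge1$ and $K\ge b_1\ge\cdots\ge b_p\ge1$ are integers with $a_\nu<2b_\nu+1<4a_\nu$. We call $(a_\nu,b_\nu)$ the \emph{type} of the $\nu$th piece.
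\end{defi}

All these slopes exceed $1/3$. Hence $\Phi$ is an increasing bijection of $[0,+\infty)$ and $\Phi^{-1}(\sigma)<3\sigma$ for $\sigma>0$.

\begin{lem}\label{local}
Given a $K$-profile $\Phi$, there are even monic polynomials $V(y)$ and $Q(y)$, of degrees $2a_1$ and $2b_1$, whose coefficients are nonnegative and depend on $\delta$, such that $V(0)=0$, $V\to y^{2a_1}$ and $Q\to y^{2b_1}$ as $\delta\to0^+$, and
\[
\int_{-\rho}^{\rho}\frac{Q(y)\,dy}{(\delta^\sigma+V(y))^2}\asymp\delta^{(\Phi^{-1}(\sigma)-3\sigma)/2}
\]
for each fixed $\sigma>0$ and $\rho\in(0,1)$.
\end{lem}

\begin{proof}
Define a new variable $\xi$ by $\xi=0$ at $t=0$ and $dt/d\xi=2(2b_\nu+1-a_\nu)$ on the $\nu$th piece. Put
\[
w(\xi):=\Phi(t),\qquad v(\xi):=\tfrac12\bigl(t+\Phi(t)\bigr)-\xi .
\]
These functions vanish at $0$ and have slopes $2a_\nu$ and $2b_\nu$, so they are concave. Thus $w(\xi)=\min_a(\gamma_a+2a\xi)$, where $a$ runs over the distinct values of the $a_\nu$, $\gamma_{a_1}=0$, and the other $\gamma_a$ are positive. We take $V(y):=\sum_a\delta^{\gamma_a}y^{2a}$ and we define $Q$ from $v$ in the same way. Then $V(\delta^\xi)\asymp\delta^{w(\xi)}$ and $Q(\delta^\xi)\asymp\delta^{v(\xi)}$ uniformly in $\xi\ge0$.

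The substitution $y=\delta^\xi$ shows that the integral is
\[
\asymp|\log\delta|\int_{\log\rho/\log\delta}^{+\infty}\delta^{\psi(\xi)}\,d\xi,\qquad\psi(\xi):=\xi+v(\xi)-2\min\{\sigma,w(\xi)\}.
\]
The lower limit tends to $0$. Let $\xi_0>0$ be given by $w(\xi_0)=\sigma$. The slopes of $\psi$ are $2b_\nu+1-4a_\nu\le-1$ to the left of $\xi_0$ and $2b_\nu+1\ge1$ to its right. Therefore the last expression is $\asymp\delta^{\psi(\xi_0)}$, and $\psi(\xi_0)=\frac12(\Phi^{-1}(\sigma)+\sigma)-2\sigma$.
\end{proof}

\begin{prop}\label{realize}
Let $\Phi_1,\ldots,\Phi_N$ be $K$-profiles and let $\kappa_1,\ldots,\kappa_N\in\{-1,1\}$. Assume that there are points $0<\tau_0<\cdots<\tau_M$ and indices $i_0,\ldots,i_M$ such that
\[
\Phi_{i_j}(\tau_j)>\Phi_i(\tau_j)\ \text{ for all }i\ne i_j,
\]
and that the signs $\kappa_{i_0},\ldots,\kappa_{i_M}$ alternate. Then for every $n\ge12NK$ there is a rigid isochrone in $\mathcal I_n$ with an unfolding inside $\CC_n$ for which at least $M$ critical periods bifurcate from $\PP$.
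\end{prop}

\begin{proof}
Let $V_i$ and $Q_i$ be the polynomials that Lemma~\ref{local} associates to $\Phi_i$, and set $k:=\sum_i\deg V_i$. This number is even and $k\le2NK$.

We first take care of the parity required in $\TT_{n-1}$. If $V$ has degree $k$ and is coprime with $V(-x)$, then there is a unique polynomial $R$ of degree less than $k$ with
\[
V(x)R(x)+V(-x)R(-x)=1,
\]
and it depends continuously on $V$. For $V=(x-1)^k$ this is the identity used by Daubechies \cite{Dau}, and its solution is given by
\[
(x-1)^kR(x)=\int_x^1(1-t^2)^{k-1}dt\Big/\int_{-1}^1(1-t^2)^{k-1}dt .
\]
This $R$ is positive on $[-1,1]$. So we can fix distinct points $x_1,\ldots,x_N\in(0,1)$, close enough to $1$, such that the solution for $\prod_i(x-x_i)^{\deg V_i}$ is also positive on $[-1,1]$. Then the solution $R$ for $V(x):=\prod_iV_i(x-x_i)$ satisfies $R\asymp1$ uniformly on $[-1,1]$.

Take an odd polynomial $p$ of degree at most $2N-1$ with $p(x_i)=\kappa_i$, and define
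\[
W(x):=V(x)R(x),\qquad q(x):=p(x)\prod_{i=1}^NQ_i(x-x_i)\,Q_i(x+x_i).
\]
The polynomials $G:=\frac12-W$ and $q$ are odd and have degree at most $6NK-1$. The minimum of $W$ on $[-1,1]$ is $0$. We regard $W$, $G$ and $q$ as functions of $\theta$ through $x=\cos\theta$, so that
\[
J_q(h)=2\int_{-1}^1\frac{q(x)}{(h+W(x))^2}\,\frac{dx}{\sqrt{1-x^2}},\qquad h>0 .
\]

Fix $\rho>0$ so small that the intervals $[x_i-\rho,x_i+\rho]$ are disjoint, lie in $(0,1)$ and contain no zero of $p$. On the $i$th interval $W\asymp V_i(x-x_i)$ and $\kappa_iq\asymp Q_i(x-x_i)$. On the rest of $[-1,1]$, $W\asymp1$ and $q$ is bounded. By Lemma~\ref{local}, for each fixed $\sigma>0$,
\[
J_q(\delta^\sigma)=\sum_{i=1}^N\kappa_iC_i\,\delta^{(\Phi_i^{-1}(\sigma)-3\sigma)/2}+O(1),\qquad C_i\asymp1,
\]
and all the exponents are negative. The numbers $\sigma_j:=\Phi_{i_j}(\tau_j)=\max_i\Phi_i(\tau_j)$ increase with $j$, and $\Phi_i^{-1}(\sigma_j)>\tau_j=\Phi_{i_j}^{-1}(\sigma_j)$ for $i\ne i_j$. Hence $J_q(\delta^{\sigma_j})$ has the sign of $\kappa_{i_j}$ for $\delta$ small. We fix such a $\delta$, and then $J_q$ changes sign at least $M$ times.

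Since $G$ is odd in $x$,
\[
J_G(h)=\frac12\int_0^{2\pi}G\,\Bigl((h+\tfrac12-G)^{-2}-(h+\tfrac12+G)^{-2}\Bigr)d\theta>0 .
\]
By Remark~\ref{sard}, after replacing $q$ by some $q-\lambda G$ we can assume that $J_q$ has at least $M$ simple zeros.

If $n$ is even, then $W'$ and $q$ belong to $\TT_{n-1}$. If $n$ is odd, we replace $W(\theta)$ and $q(\theta)$ by $W(2\theta)$ and $q(2\theta)$. This achieves the same and does not change $J_q$. In both cases $F=W'$, $g=\eps q$ defines a reversible unfolding of a nonlinear rigid isochrone, and $T'=\eps J_q+O(\eps^2)$ by Lemma~\ref{first}. This proves the result.
\end{proof}

It remains to find profiles with a complicated envelope. We shall use two known theorems. The first is proved in \cite{WS} and the second is \cite[Theorem 4.1.2]{BPR}.

\begin{theo}[Wiernik--Sharir]\label{WS}
There is $c_0>0$ such that, for every large $N$, there are $N$ non-vertical segments in the plane, no two of them overlapping, whose upper envelope consists of at least $c_0N\alpha(N)$ maximal subsegments.
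\end{theo}

\begin{theo}[Basu--Pollack--Roy]\label{BPR}
Consider finitely many strict inequalities $P_i>0$, where the $P_i$ are polynomials in $m$ variables, of degree at most $d\ge2$, with integer coefficients of bit length at most $\tau$. If they have a real solution, then they have a rational one whose numerators and denominators have bit length at most $\tau d^{O(m)}$.
\end{theo}

We may assume that $c_0\le1$.

\begin{lem}\label{config}
There is an integer $C>0$ such that the following holds for every large $N$, with $S=S_N:=2^{2^{CN^2}}$ and $L:=\lceil c_0N\alpha(N)\rceil$. There exist integers $t_1<\cdots<t_L$, indices $i_1,\ldots,i_L$ with $i_j\ne i_{j+1}$ taking at most $N$ values, and for each of these values $i$ an affine function $\varphi_i$ with integer slope $m_i$, such that:
\begin{enumerate}[$(a)$]
\item $\varphi_{i_j}(t_j)>\varphi_i(t_j)$ whenever $i\ne i_j$ and $t_j$ belongs to the convex hull $I_i$ of $\{t_l:i_l=i\}$;
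\item all the numbers $|t_j|$, $|m_i|$ and $|\varphi_i(t_j)|$ are at most $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $L$ consecutive subsegments of the envelope in Theorem~\ref{WS} and a generic abscissa $t_j$ in each of them. This gives real data satisfying $(a)$. Write $\varphi_i(t)=m_it+n_i$ and keep the sequence $(i_j)$ fixed. Then $(a)$ and $t_j<t_{j+1}$ form a system of strict inequalities of degree at most two, with coefficients $0$ and $\pm1$, in at most $2N+L\le3N^2$ unknowns. By Theorem~\ref{BPR} it has a rational solution of bit length $2^{O(N^2)}$. If $D$ is the product of its denominators, then $(Dt_j,Dm_i,D^2n_i)$ is an integer solution, again of bit length $2^{O(N^2)}$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{A}]
Given a large $n$, let $N$ be the largest integer with $720NS_N\le n$, and set $\ell:=\lfloor n/(60N)\rfloor$. Then $\ell\ge12S$. The idea is to repeat $\ell$ times the configuration in Lemma~\ref{config}, using a single profile for all the copies of each segment.

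Let $\Lambda$ be the continuous function on $[0,+\infty)$ with $\Lambda(0)=0$ which has slope $2\ell-r-\frac12$ for $|t-4Sr|<2S$, $r=0,\ldots,\ell$, and keeps its last slope afterwards. Put $I_{i,0}:=\{0\}$ and $I_{i,r}:=4Sr+I_i$ for $r=1,\ldots,\ell$. We define $\Phi_i(0):=0$ and
\[
\Phi_i(t):=\Lambda(t)+\varphi_i(t-4Sr)\quad\text{for $t\in I_{i,r}$, $r=1,\ldots,\ell$.}
\]
Write $b:=2\ell-r+m_i$, so that $11S\le b\le2\ell+S$. On $I_{i,r}$ the slope is $b-\frac12$, which corresponds to the type $(2b-1,b)$. (If $I_{i,r}$ is a point, this piece is absent.) In the gap between $I_{i,r}$ and $I_{i,r+1}$ we use two pieces:
\[
\text{first, type $(2b-2,b)$ and slope $\tfrac{2b-2}3$;}\qquad\text{then, type $(2b-2,b-1)$ and slope $2b-2$.}
\]
After $I_{i,\ell}$ we use only the first one.

Let us check that this is possible. In the gap, $\Lambda'$ equals $b-m_i-\frac12$ or $b-m_i-\frac32$. Therefore
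\begin{align*}
(\Phi_i-\Lambda)'&\le-\tfrac b3+m_i+\tfrac56<-2S&&\text{on the first piece,}\\
(\Phi_i-\Lambda)'&\ge b+m_i-\tfrac32>2S&&\text{on the second one.}
\end{align*}
The gap has length at least one, and the values of $\Phi_i-\Lambda$ at its ends lie in $[-S,S]$. By the Intermediate Value Theorem the break point can be chosen so that $\Phi_i$ is continuous. Since the ends of the gaps are integers, the same inequalities give
\begin{equation}\label{hidden}
\Phi_i(t)-\Lambda(t)<-S\quad\text{for every integer $t>0$ outside $\textstyle\bigcup_rI_{i,r}$.}
\end{equation}
The number $b$ decreases by one from $r$ to $r+1$. So both entries of the types are nonincreasing, and $\Phi_i$ is a $K$-profile with $K=5\ell$. Note that $12NK\le n$.

By \eqref{hidden} and Lemma~\ref{config}, at each point $4Sr+t_j$ with $1\le r\le\ell$ the profile $\Phi_{i_j}$ is strictly larger than all the others. If the signs $\kappa_i$ are chosen independently and uniformly at random, then the expected number of $j$ with $\kappa_{i_j}\ne\kappa_{i_{j+1}}$ is $(L-1)/2$. We fix a choice with at least this many. Then Proposition~\ref{realize} applies with some $M\ge\ell(L-1)/2$.

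Finally, $n<720(N+1)S_{N+1}\le2^{2^{2^N}}$ for $n$ large, so $\alpha(n)\le\alpha(N)+3\le2\alpha(N)$. Since $\ell\ge n/(120N)$ and $L-1\ge c_0N\alpha(N)/2$, we obtain $M\ge c_0\,n\,\alpha(n)/960$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s4}

System \eqref{quartic} has $f=-\sin3\theta$, so we take $W=-\cos3\theta$ and $\mathcal J=(1,+\infty)$. Given $\eta>0$ and $\mu,\nu\in\R$, we consider the unfolding
\begin{equation}\label{unf}
\begin{aligned}
f&=-\sin3\theta+\eps(\mu\sin\theta-\sin5\theta),\\
g&=\eps q+\eps^2\nu\cos3\theta,\qquad\text{where } q:=(1+\eta)\cos\theta-\cos5\theta .
\end{aligned}
\end{equation}
It is reversible and of the form \eqref{pairs}, so it lies in $\CC_4$. We shall express its period in terms of
\[
w:=\frac{h}{\sqrt{h^2-1}}\in(1,+\infty),\qquad Y:=\frac{w-1}{w+1}\in(0,1),
\]
and of the three functions
\begin{gather*}
F_0(w):=32\sum_{j\ge1}\frac{Y^j}{9j^2-4},\qquad
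F_1(w):=6(w-1)\sum_{j\ge0}\frac{(2j+1+w)Y^j}{(3j+1)(3j+2)},\\
F_2(w):=18(w^2-1)\sum_{j\ge1}\frac{j(j+w)Y^j}{9j^2-1}.
\end{gather*}

\begin{lem}\label{second}
The period function of \eqref{unf} is $T=2\pi+\eps^2T_2+O(\eps^3)$, with
\[
T_2/\pi=F_0+\eta F_1+\eta^2F_2+e_0+e_1w+e_2w^3 .
\]
For each $\eta>0$ the constants $e_1$ and $e_2$ can be given any values by choosing $\mu$ and $\nu$.
\end{lem}

\begin{proof}
Write $u=u_0+\eps u_1+O(\eps^2)$ with $u_0=h-\cos3\theta$. By \eqref{abel}, up to a term independent of $\theta$,
\[
u_1=3\mu\cos\theta-\tfrac35\cos5\theta+v,\qquad\text{where }v'=-q\,u_0'/u_0 .
\]
The function $u_0$ has period $2\pi/3$ and the harmonics of $q$ are not multiples of $3$. Hence the integrals of $q/u_0$ and $q/u_0^2$ over $[0,2\pi]$ vanish. Expanding $T=\int_0^{2\pi}(1+g/u)^{-1}d\theta$, we find that there is no term of order one and that
\begin{equation}\label{T2}
T_2=\int_0^{2\pi}\frac{q\,\bigl(v+q+3\mu\cos\theta-\frac35\cos5\theta\bigr)}{u_0^2}\,d\theta-\nu\int_0^{2\pi}\frac{\cos3\theta}{u_0}\,d\theta .
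\end{equation}

Let $\rho:=\sqrt Y$, so that $h=(\rho+\rho^{-1})/2$. For $l\in\Z$ put $k_l:=(|l|+w)\rho^{|l|}$ and $s_l:=\operatorname{sgn}(l)\rho^{|l|}$. The Poisson kernel gives $1/u_0=\sqrt{w^2-1}\,\sum_l\rho^{|l|}e^{3il\theta}$. Differentiating it with respect to $h$, and differentiating $\log u_0$ with respect to $\theta$, we get
\[
\frac1{u_0^2}=(w^2-1)\sum_{l\in\Z}k_le^{3il\theta},\qquad\frac{u_0'}{u_0}=-3i\sum_{l\in\Z}s_le^{3il\theta}.
\]
Consequently
\begin{align*}
\frac q{u_0^2}&=(w^2-1)\sum_{l\in\Z}\bigl((1+\eta)k_l-k_{l+2}\bigr)\cos(3l+1)\theta,\\
v&=\sum_{l\in\Z}\frac{3\bigl((1+\eta)s_l-s_{l+2}\bigr)}{3l+1}\cos(3l+1)\theta,
\end{align*}
and the cosines in these series are pairwise orthogonal. We shall use the identities
\[
(1-Y)w=1+Y,\quad k_0-k_2=1-Y,\quad(w^2-1)(1-Y)=2(w-1),\quad(w^2-1)(1-Y)^2=4Y .
\]
They show that $(w^2-1)k_0$ and $(w^2-1)k_2$ belong to $E:=\operatorname{span}\{1,w,w^3\}$. Thus all the terms in \eqref{T2} not involving $v$ belong to $E$. In particular, the coefficients of $\mu$ and $\nu$ are
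\[
3\pi\bigl(\eta(w^3-w)+2(w-1)\bigr)\quad\text{and}\quad-2\pi(w-1),
\]
which proves the assertion about $e_1$ and $e_2$.

Setting $j=l+1$, the term involving $v$, divided by $\pi$, equals
\[
(w^2-1)\sum_{j\in\Z}\frac{3(A_j+\eta k_{j-1})(B_j+\eta s_{j-1})}{3j-2}=:G_0+\eta G_1+\eta^2G_2,
\]
where $A_j:=k_{j-1}-k_{j+1}=j(1-Y)\rho^{|j|-1}$ and $B_j:=s_{j-1}-s_{j+1}$. Note that $B_j=(1-Y)\rho^{|j|-1}$ for $|j|\ge2$, whereas $B_{\pm1}=(1-Y)-1$ and $B_0=-2\rho$.

Grouping the terms with opposite values of $j-1$ gives $G_2=F_2$. Grouping those with opposite values of $j$ gives
\[
G_0=4\sum_{j\ge1}\frac{18j^2Y^j}{9j^2-4}-\frac{18}5(w^2-1)(1-Y)=F_0-\frac{16}5(w-1).
\]
To compute $G_1$, let $C_j:=A_js_{j-1}+k_{j-1}B_j$ and $D_j:=(1-Y)(2j+1+w)Y^j$. Then $C_{j+1}=D_j$ for $j\ge1$ and $C_{-j}=D_j$ for $j\ge2$. The remaining values are $C_1=-wY$, $C_0=-2(w-1)$ and $C_{-1}=D_1-k_2$. Since $3C_1-\frac32C_0=3Y$ and $D_0=2$,
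\[
\sum_{j\in\Z}\frac{3C_j}{3j-2}=\sum_{j\ge0}\frac{3D_j}{(3j+1)(3j+2)}+\frac35k_2-3(1-Y).
\]
Multiplying by $w^2-1$ we obtain $G_1-F_1\in E$, and the result follows.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{B}]
We need the behaviour of the derivatives $F_i'=dF_i/dw$ as $w\to+\infty$. From $dY/dw=2/(w+1)^2$ it is clear that
\[
F_0'>0\ \text{ on }(1,+\infty)\qquad\text{and}\qquad F_0'=O(w^{-2}\log w).
\]
The functions $F_1$ and $F_2$ are holomorphic on $\re w>0$, where $|Y|<1$. As $w\to\infty$ in the sector $|\arg w|\le\pi/4$ we have $Y\to1$ and $\sum_{j\ge1}|Y|^j/j=O(\log|w|)$. Hence, in this sector,
\[
F_1=\beta w^2+o(w^2),\qquad\text{with }\beta:=\sum_{j\ge0}\frac6{(3j+1)(3j+2)}>0 .
\]
Moreover $\frac{18j}{9j^2-1}=\frac2j+O(j^{-3})$, while $\sum_{j\ge1}Y^j=\frac{w-1}2$ and $\sum_{j\ge1}Y^j/j=\log\frac{w+1}2$. This yields $F_2=2w^3\log w+O(w^3)$ in the sector. By Cauchy's estimates,
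\[
F_1'\sim2\beta w\qquad\text{and}\qquad F_2'\sim6w^2\log w\qquad\text{as }w\to+\infty .
\]

By Lemma~\ref{second} we can choose $\mu$ and $\nu$ so that
\[
\frac1\pi\frac{dT_2}{dw}=F_0'(w)-\eta^{1/2}+\eta F_1'(w)-\eta^{7/4}w^2+\eta^2F_2'(w).
\]
We evaluate this function at four points. As $\eta\to0^+$ its values are equivalent to the following ones:
\[
\begin{array}{c|cccc}
w&2&\eta^{-1/3}&\eta^{-2/3}&\eta^{-1}\\[2pt]\hline
\rule{0pt}{12pt}\text{value}&F_0'(2)&-\eta^{1/2}&2\beta\eta^{1/3}&-\eta^{-1/4}
\end{array}
\]
Fix $\eta$ so small that the four signs are $+,-,+,-$. For this $\eta$ the last summand dominates as $w\to+\infty$, so the function is eventually positive. Therefore it changes sign at least four times on $(1,+\infty)$. By Remark~\ref{sard}, a small change of $e_1$ gives four simple zeros. As $h\mapsto w$ is a diffeomorphism, $T_2'(h)$ has four simple zeros in $\mathcal J$, and the theorem is proved.
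\end{proof}

\section{Proof of Theorems \ref{C} and \ref{D}}\label{s5}

The next lemma is a case of the classical variation diminishing property \cite{Kar}; see \cite{GLT} for related Chebyshev families. We include its short proof.

\begin{lem}\label{cheb}
Let $U$ and $\chi\not\equiv0$ be analytic on $[a,b]$. Assume that $U$ is strictly monotone and that $\chi$ changes sign at most $p$ times. Then, for $\beta>0$, the function
\[
I(\zeta):=\int_a^b\frac{\chi(\theta)\,d\theta}{(\zeta+U(\theta))^\beta}
\]
has at most $p$ zeros on $(-\min U,+\infty)$, counted with multiplicities.
\end{lem}

\begin{proof}
The claim is clear if $\chi$ does not change sign. Otherwise let $U_1$ be the value of $U$ at a point where it does. Then
\[
\frac d{d\zeta}\Bigl((\zeta+U_1)^\beta I(\zeta)\Bigr)=\beta(\zeta+U_1)^{\beta-1}\int_a^b\frac{(U-U_1)\chi}{(\zeta+U)^{\beta+1}}\,d\theta,
\]
and $(U-U_1)\chi$ changes sign at most $p-1$ times. We conclude by induction and Rolle's Theorem.
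\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{C}]
Let $X_0$ be the given isochrone and take $W\in\TT_{n-1}$. This function is even, and it is strictly monotone on $[0,\theta_n]$, where $\theta_n=\pi$ for $n$ even and $\theta_n=\pi/2$ for $n$ odd. Put $d:=\lceil n/2\rceil$. The even elements of $\TT_{n+1}$ are the functions $q=Q(\cos^2\theta)$ if $n$ is odd and $q=\cos\theta\,Q(\cos^2\theta)$ if $n$ is even, where $Q$ is a polynomial of degree at most $d$. By symmetry,
\[
J_q(h)=4\int_0^{\pi/2}\frac{q\,d\theta}{(h+W)^2}\quad(n\text{ odd}),\qquad
J_q(h)=-8h\int_0^{\pi/2}\frac{qW\,d\theta}{(h^2-W^2)^2}\quad(n\text{ even}).
\]
In the second case $W(\pi-\theta)=-W(\theta)$. So $W$ does not vanish on $[0,\pi/2)$ and $W^2$ is strictly monotone there. In both cases Lemma~\ref{cheb} shows that, for $Q\ne0$, $J_q$ has at most $\deg Q$ zeros in $\mathcal J$ counted with multiplicities.

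Suppose that the upper bound fails. Then there are non-isochronous centers $X_k\to X_0$ in $\CC_n$ having more than $d$ critical periods in a fixed compact subinterval of $\mathcal J$. Denote by $F_k$ and $g_k$ the corresponding functions in \eqref{abel}. Since $g_k\ne0$, we can assume that $g_k/\|g_k\|$ tends to some $q\in\TT_{n+1}\setminus\{0\}$.

We claim that $q$ is even. The orbits of $X_k$ near the origin are closed, so along them
\[
0=\int_0^{2\pi}\frac{du}{d\theta}\,d\theta=\int_0^{2\pi}F_k\,d\theta-\int_0^{2\pi}\frac{F_kg_k}{u+g_k}\,d\theta .
\]
Letting $h\to+\infty$ we see that the first integral on the right vanishes, and hence so does the second. Dividing by $\|g_k\|$ and letting $k\to\infty$, we get $\int_0^{2\pi}\frac{W'q}{h+W}\,d\theta=0$ for all large $h$. Let $q^-$ be the odd part of $q$. Expanding in powers of $1/h$ and using the symmetries, we obtain
\[
\int_0^{\theta_n}W^l\,W'q^-\,d\theta=0\quad\text{for all }l\ge0 .
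\]
The polynomials in $W$ are dense in $C[0,\theta_n]$ because $W$ is injective there. Thus $q^-=0$, as claimed.

By Lemma~\ref{first}, the derivative of the period function of $X_k$, divided by $\|g_k\|$, converges to $J_q$ on a complex neighbourhood of the subinterval. By Hurwitz's Theorem $J_q$ has more than $d$ zeros in $\mathcal J$ counted with multiplicities, which is a contradiction.

Now let $0\le m\le d$. By linear algebra there is $Q\ne0$ of degree at most $m$ such that $J_q$ vanishes at $m$ prescribed points of $\mathcal J$. These zeros are necessarily simple and there are no others. Let $B$ be the coefficient of $\cos(n+1)\theta$ in $q$. We take $g=\eps q$ and add $\eps B\sin(n+1)\theta$ to $f$. By \eqref{pairs} and Lemma~\ref{first}, this is an unfolding inside $\CC_n$ for which exactly $m$ critical periods bifurcate.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{D}]
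After multiplying $z$ by a suitable complex constant, $(S_1)$ and the nearby systems of $\HH_2$ take the form
\[
\dot z=iz(1+z)+Bz\bar z+C\bar z^2,
\]
with $B$ and $C$ small. The first Lyapunov constant is a nonzero multiple of $\re B$. So at a center $B=ia$ with $a\in\R$. The variable $\omega=z/(1+z)$ maps $\PP$ onto the punctured unit disc, and
\[
\dot\omega=\omega(i+N),\qquad N:=ia\,\frac{\bar\omega(1-\omega)}{1-\bar\omega}+C\,\frac{\bar\omega^2(1-\omega)^2}{\omega(1-\bar\omega)^2}.
\]
Set $\omega=Re^{i\phi}$ and $Y=R^2$. Then $\dot R=R\re N$ and $\dot\phi=1+\im N$. We parameterize the orbits by the value of $Y$ at $\phi=0$, and we expand in $a$ and $C$ the time of one turn, $T=\int_0^{2\pi}(1+\im N)^{-1}d\phi$.

The first summand of $N$ has mean $-iaY$ with respect to $\phi$. The second one is $C\sum_{k\ge1}\nu_k(R)e^{-ik\phi}$, where
\[
\nu_1=R^3,\qquad\nu_k=R^{k-2}(1-Y)\bigl(k(1-Y)-2\bigr)\ \text{ for }k\ge2 .
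\]
Thus the linear part of $T$ is $2\pi aY$. For $a=0$ the first variation of $\log R$ along an orbit is $\lambda=-\im\bigl(C\sum_k\nu_ke^{-ik\phi}/k\bigr)$, up to an additive constant. So the terms of degree two in $C$ are
\[
\int_0^{2\pi}\bigl((\im N)^2-\lambda\,R\,\partial_R\im N\bigr)d\phi=\pi|C|^2\Theta(Y),\qquad
\Theta:=\sum_{k\ge1}\nu_k^2+Y\frac d{dY}\sum_{k\ge1}\frac{\nu_k^2}k .
\]
Parseval's identity gives $\sum_k\nu_k^2=Y$. On the other hand,
\[
\sum_{k\ge1}\frac{\nu_k^2}k=Y^3+(1-Y)^2\Bigl(-2-Y+4\sum_{k\ge2}\frac{Y^{k-2}}k\Bigr)=-Y+\sum_{j\ge1}\frac{8Y^j}{j(j+1)(j+2)} .
\]
Therefore $\Theta=\sum_{j\ge1}\frac{8Y^j}{(j+1)(j+2)}$, and in particular $\Theta'>0$ and $\Theta''>0$ on $(0,1)$.

The remaining terms of $T$ are $O(a^2+|a||C|+|C|^3)$. Hence
\[
\frac{dT}{dY}=\pi\bigl(2a+|C|^2\Theta'(Y)\bigr)+o\bigl(|a|+|C|^2\bigr),
\]
uniformly on a complex neighbourhood of any compact subinterval of $(0,1)$. A nontrivial linear combination of $1$ and $\Theta'$ has at most one zero on $(0,1)$, counted with multiplicity. Dividing by $|a|+|C|^2$ and applying Hurwitz's Theorem as before, we obtain the upper bound. The reversible unfoldings given by $C=i\eps$ and by $a=0$ or $a=-\frac12\Theta'(\frac12)\,\eps^2$ produce no critical period and exactly one, respectively.
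\end{proof}

We end with some comments on what is left open. The proof of Theorem~\ref{A} contradicts \eqref{question} only for extremely large $n$. We have not decided whether \eqref{question} fails for every $n\ge5$, nor whether $Z(4)=4$. Concerning the growth of $Z(n)$, the envelope of $m$ segments has $O(m\,\alpha(m))$ pieces by a theorem of Hart and Sharir \cite{HS}. Thus Proposition~\ref{realize} cannot give more than the order $n\,\alpha(n)$, and a faster growth would need a different construction.

\end{document}
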